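# Radial stability and instability of bootstrapped Newtonian stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial adiabatic perturbations of bootstrapped Newtonian stars. The potential is allowed to respond to the motion of the matter, and the motion is not assumed to be homologous. Contrary to an earlier result, every homogeneous star is unstable if its adiabatic index satisfies $\gamma\le4/3$, whatever its compactness $X$. If the central pressure is at least 42 times the density, it is unstable for every $\gamma$. Homogeneous stars with $X\le1$, including some that lie inside their horizon, are stable against all radial perturbations for $\gamma\ge5/3$. For polytropes of small compactness we find the sharp threshold $\gamma_c=4/3+C_nX+o(X)$, with $C_n>0$ given explicitly. All results are derived analytically for the exact equilibria.

## 1 Introduction

Bootstrapped Newtonian gravity adds to the Poisson equation a self-interaction of the potential and a coupling to the pressure, without treating either as small [1]. Homogeneous stars were studied in Ref. [2] and polytropes in Ref. [3]. Later work includes the accretion of gas onto these objects [4].

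The only analysis of their dynamical stability known to us is that of Micu [5], who considered homologous perturbations of approximate equilibria with $X<1/2$. Homogeneous stars were found to be stable for every adiabatic index, while Gaussian models of polytropes could be unstable in their outer layers. In that analysis the displaced shells move in the unperturbed potential. The squared frequency of a homogeneous star then tends to $(3\gamma-1)G_{\rm N}M/R^3$ at small compactness, whereas the Newtonian value is $(3\gamma-4)G_{\rm N}M/R^3$.

We keep the equation of motion of Ref. [5], include the change of the potential, and allow arbitrary radial displacements. For any constant $\gamma\ge1$ we obtain the following results.

1. For every homogeneous equilibrium, the squared frequency $\lambda_0$ with the smallest real part is real and obeys the two-sided bound (4.10). In particular, the star is unstable for $\gamma\le4/3$.
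2. A homogeneous star with central pressure $p_c\ge42\rho$ is unstable for every $\gamma$.
3. For homogeneous stars with $X\le1$, all squared frequencies are real and simple. These stars are stable if and only if $\lambda_0>0$, which holds in particular for $\gamma\ge5/3$.
4. Polytropes $p\propto\rho^n$ with $n>6/5$ and sufficiently small $p_c/\rho_c$ are stable if and only if $\gamma>\gamma_c=4/3+C_nX+o(X)$.

The main difficulty is that the pulsation operator is not self-adjoint, so the variational method used in general relativity [6] is unavailable. We use instead the Krein–Rutman theorem [7], a perturbation theorem of Kato [8], and a multiplier identity of the kind used in the control of degenerate wave equations [9].

Section 2 recalls the model and Section 3 derives the pulsation equation. Sections 4 and 5 treat homogeneous and polytropic stars, and Section 6 contains the conclusions.

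## 2 Bootstrapped Newtonian gravity

With $c=1$ and all couplings equal to one, a static star obeys [2]
$$
\nabla^2V=4\pi G_{\rm N}w+\frac{2V'^2}{1-4V},\qquad p'=-wV',\qquad w=\rho+p. \tag{2.1}
$$
The potential is regular at the centre, and $p(R)=0$. At $r=R$, both $V$ and $V'$ match the exterior solution $(1-4V)^{3/2}=1+6G_{\rm N}M/r$. The compactness is $X=G_{\rm N}M/R$. The subscripts $c$ and $R$ on equilibrium quantities denote central and surface values.

We use the notation
$$
u=1-4V,\quad \psi=u^{3/2},\quad g=V',\quad h=V_R-V,\quad \sigma=\frac p\rho,\quad S=\frac pw,\quad q=1-S.
$$
In terms of $F=r^2\sqrt u\,g$ and the proper mass element $dm_0=4\pi r^2\rho\,dr$, the field equation reads
$$
dF=G_{\rm N}(1+\sigma)\sqrt u\,dm_0,\qquad \psi(r)=1+6\int_0^R\frac{dF(r')}{\max(r,r')}. \tag{2.2}
$$
A bar denotes the average $\bar f=F^{-1}\int_0^r f\,dF$, and **a dot denotes $r\,d/dr$**. We also define
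$$
m=\frac gr,\quad a=rg,\quad x=\frac au,\quad \nu=\frac{\dot F}{F}=\frac{4\pi G_{\rm N}w}{m},\quad \delta=3-\nu .
$$
These satisfy
$$
\dot m=m(2x-\delta),\quad \dot a=a(\nu-1+2x),\quad \dot x=x(\nu-1+6x),\quad \dot\psi=-6x\psi. \tag{2.3}
$$

For the stars considered here, $F'/r^2$ is decreasing, so $0\le\nu\le3$. The function $r\psi$ is concave and has slope one outside the star. Hence $\psi(1-6x)\ge1$, which gives
$$
x<\tfrac16,\qquad u\ge1+4x. \tag{2.4}
$$

## 3 Dynamical stability of stars

As in Ref. [5], each shell conserves its proper mass and moves according to
$$
\rho\,\partial_t^2r=-wV'-p'. \tag{3.1}
$$
The field equation has no time derivatives. We assume, as in Newtonian gravity, that it holds at each instant.

### 3.1 Adiabatic perturbations

Let the shell at $r$ move to $r(1-\eta)$, with $\eta=\eta(r,t)$ small. The fractional changes of its density and pressure are $\kappa=3\eta+r\eta'$ and $\gamma\kappa$.

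Let $y$ be the fractional change of $\sqrt u$ following the shell. By (2.2), the fractional change of $dF$ is
$$
f=y+(\gamma-1)S\kappa,
$$
so that of $g$ is $\bar f+2\eta-y$. We write $p'/\rho=4\pi r^2\,\partial p/\partial m_0$ and linearise (3.1). This gives $\partial_t^2\eta=-L\eta$, with
$$
\rho r\,L\eta=-(\gamma p\kappa)'-(\gamma-1)pg\kappa-wg\,(4\eta+\bar f-y). \tag{3.2}
$$
The eigenvalues $\lambda$ of $L$ are the squared frequencies.

The fractional change of $\sqrt u$ at fixed position is $Y=y-2x\eta$. Linearising (2.2) gives
$$
\psi Y=2\int_0^R\frac{f\,dF}{\max(r,r')}+2\int_r^R\frac{\eta\,dF}{r'},\qquad f=Y+2x\eta+(\gamma-1)S\kappa. \tag{3.3}
$$
By (2.2), the operator acting on $Y$ on the right, divided by $\psi$, is positive and has supremum norm below $1/3$. The term containing $\kappa=(r^3\eta)'/r^2$ can be integrated by parts. Its kernel is then positive, because $p\sqrt u/\max(r,r')$ decreases with $r'$ and vanishes at $R$.

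Iteration therefore determines $Y$ uniquely, and
$$
\eta\ge0\quad\Longrightarrow\quad Y\ge0,\qquad \overline{S\kappa}\ge0. \tag{3.4}
$$
Here $Y>0$ unless $\eta=0$. The Cauchy–Schwarz inequality also gives $|Y|\le Cr^{-1/2}\|\eta\|$, where
$$
\|\eta\|^2=\int_0^Rb\,|\eta|^2dr,\qquad b=\rho r^4e^{\beta V},\qquad \beta=1-1/\gamma .
$$

Differentiating (3.3) yields $\dot Y=2x(3Y-\bar f-\nu\eta)$, with $Y=2x\bar f$ at $R$. In terms of $z=uY/2$ and $N=r^2ug(\bar f-Y)$, this becomes
$$
z'=-\frac{N}{r^2u}-\nu mr\eta,\qquad z(R)=\frac{N(R)}{Ru_R(1-2x_R)}. \tag{3.5}
$$
Moreover, $N'=\sqrt u\,F'[4x\eta+(\gamma-1)S\kappa]-4r^4m^2Y$. Integrating by parts, we find $N=4\pi G_{\rm N}(\gamma-1)upr^3\eta+N_1-N_2$, where
$$
N_1=\int_0^r\nu m^2\,[4+(\gamma-1)(u+4S)]\,r^4\eta\,dr,\qquad N_2=8\int_0^r\frac{m^2r^4z}{u}\,dr. \tag{3.6}
$$

### 3.2 The pulsation operator

Equation (3.2) now reads $L=L_0-\mathcal F$, with
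$$
L_0\eta=-\frac{(\gamma\sigma b\eta')'}{b},\qquad \mathcal F\eta=-U\eta+\frac{(1+\sigma)(N_1-N_2)}{r^3u}, \tag{3.7}
$$
$$
U=(\gamma-1)m(3-\nu\sigma)-m(1+\sigma)(1-2x).
$$
We take $L_0$ to be the self-adjoint operator defined by the energy $\gamma\int\sigma b|\eta'|^2dr$. The flux $P=\gamma\sigma b\eta'$ then vanishes at both ends, as required by regularity and a free surface. The operator $\mathcal F$ is bounded but not symmetric.

On any interval where $\eta=1$, Eqs. (3.2) and (3.3) reduce to
$$
\mathcal F\eta=m[(1+\sigma)\Theta-\ell],\qquad \dot y=-2x(\Theta-2y), \tag{3.8}
$$
where $\Theta=1+\bar f-y$ and $\ell=3(\gamma-1)$.

We also need the large eigenvalues of $L_0$. For both families of stars, $\rho\propto\sigma^k$, with $k=0$ for homogeneous stars and $k=1/(n-1)$ for polytropes. In addition $\sigma\in C^2[0,R]$, $\sigma'(0)=0$ and $\sigma'(R)<0$.

Use the variable $s=\int_0^r dr/\sqrt\sigma\in[0,T]$. Then $L_0/\gamma=-\Omega^{-1}\partial_s\Omega\,\partial_s$ with $\Omega=b\sqrt\sigma$, which we compare with the Jacobi weight
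$$
\Omega_J=\sin^4(\pi s/2T)\cos^{2k+1}(\pi s/2T).
$$
Since $r_s=\sqrt\sigma$ and $r_{ss}=\sigma'/2$, near the centre we have $(\ln r)_s=1/s+O(s)$ and $(\ln r)_{ss}=-1/s^2+O(1)$. Near the surface, $\ln r_s$ has the same expansions in $T-s$. Hence $\chi=\frac12\ln(\Omega/\Omega_J)$ satisfies $\chi_{ss}=O(1)$ and $\chi_s=O(s(T-s))$.

Conjugation by $e^\chi$ turns $L_0/\gamma$ into the Jacobi operator plus the bounded potential $\chi_{ss}+\chi_s^2+\chi_s(\ln\Omega_J)_s$. The eigenvalues of $L_0/\gamma$, which are simple, are therefore
$$
(\pi/T)^2\,j\,(j+k+5/2)+O(1),\qquad j=0,1,2,\dots \tag{3.9}
$$
The remainder is uniform when $\sigma$ and $V$ are bounded in $C^2$ and $\sigma/(R-r)$ is bounded below.

Kato's theorem [8] concerns a self-adjoint operator with compact resolvent and simple eigenvalues whose gaps tend to infinity. It states that the root vectors of any bounded perturbation of such an operator form a Riesz basis. This applies to $L$.

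If all eigenvalues of $L$ are simple and positive, every solution of $\partial_t^2\eta=-L\eta$ is thus bounded in norm, and we call the star *stable*. A negative eigenvalue gives exponential growth, and we call the star *unstable*.

## 4 Homogeneous stars

We set $R=1$. For constant $\rho$ we have $w=\rho e^h$, $1+\sigma=1/q=e^h$, and
$$
\dot\nu=\nu(\delta-a-2x). \tag{4.1}
$$

### 4.1 Equilibrium configurations

Let $J=\delta-(3a+4x)/5$. Equations (2.3) and (4.1) give
$$
5(\dot J+\nu J)=a(\delta-6x)+2x\nu+4x(1-6x).
$$
Expressing $\delta$ and $\nu$ on the right through $J$, and using $u>6a$, we find
$$
5\dot J+(5\nu-a+2x)J\ge\tfrac x5\,(18a^2-32a+28)>0 .
$$
Since $J$ vanishes at the centre, it follows that
$$
\delta\ge\frac{3a+4x}{5},\qquad \frac{\dot m}{m}\le\frac{3x}{5}(2-u),\qquad K\equiv a\nu\le a\Big(3-\frac{3a}5\Big)\le\frac{15}{4}. \tag{4.2}
$$
In particular, $me^h$ is decreasing.

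Next we show that $a$ increases throughout the star if $a_R\le0.55$. We have $\dot a=K-a(1-2x)$ and $\dot K=K(2-a)$. At a zero of $\dot a$ with $a\le2$, these give $\ddot a=K(2-a)+8ax^2>0$. So $a$ increases until it reaches 2, and it suffices to show that it stays above $0.55$ afterwards.

The functions $H_j=K-j\ln K+(a-2)^2/2$ satisfy
$$
\dot H_j=(2-a)\,[a(1-2x)-j].
$$
Thus $H_{4/3}$ is nonincreasing where $a\ge2$, and $H_2$ is nonincreasing where $a\le2$. We follow $a$ through its crossings of the value 2.

- At a point with $a=2$ and $\dot a\ge0$, we have $4/3<K\le3.6$, so $H_{4/3}<1.9$.
- At the next downward crossing this forces $0.3<K\le3.6$. Every interval with $a<2$ that follows a point with $a=2$ therefore starts with $H_2<2.71$.
- If $a$ fell to $0.55$, we would have $K\le0.55$ there, and so $H_2>2.79$. This is impossible.

Now suppose $X\le1$, and write $\alpha=a_R=X(1+6X)^{-1/3}<0.523$. Both $a$ and $x$ increase, and $x\le\alpha/u_R\le1/7$.

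The function $\tilde J=\frac23(a+2x)-\delta$ obeys $\dot{\tilde J}+\nu\tilde J\ge(a+2x)(\nu-2)/3$. Hence $\tilde J\ge0$ as long as $\nu>2$. This in turn gives $\delta<0.54$, so $\nu>2$ persists up to the surface.

Consequently $\dot m/m\ge-2a/3$, that is, $m\le\alpha e^{2h/3}$. Integrating $h'=-rm$ gives $e^{-2h/3}\ge1-\alpha/3$. The second inequality in (4.2) gives $m\ge\alpha e^{-3h_c/5u_R}$. Altogether, for $X\le1$,
$$
\delta\le\tfrac23(a+2x),\qquad \sigma<\tfrac13,\qquad h_c\le0.55\,\alpha,\qquad 0.95\,\alpha\le m\le1.212\,\alpha. \tag{4.3}
$$

Equilibria exist for every value of $p_c/\rho$. To see this, leave $R$ free, fix $h_c>0$ and $u_R\ge1$, and integrate from the centre with $u=u_R+4h$. Since $h'\le-4\pi G_{\rm N}\rho r/3$, a surface is reached, and $a_R\le2h_ce^{h_c}\sqrt{1+4h_c}$. The matching condition $u_R-u_R^{-1/2}=6a_R$ then has a solution $u_R$ by continuity.

Equilibria also exist for every $X\le1$. Fix $u_R=(1+6X)^{2/3}$ and increase $h_c$ from zero. The estimates above bound $h_c$ as long as $a_R\le\alpha$, so $a_R$ must reach $\alpha$.

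### 4.2 The fundamental mode

Let $\mathcal K$ be the closed cone of nonnegative, nonincreasing functions of finite norm. It is generated by the steps $\eta=\mathbf 1_{r<r_0}$, with $0<r_0\le1$. We show that $\mathcal F+C$ preserves $\mathcal K$ for a large constant $C$, by examining one step.

**The function $y$ is nonincreasing.** Put $W=\bar f+\eta-3y$. On either side of $r_0$,
$$
\dot y=-2xW,\qquad (\psi FW)'=\psi F'\,(\eta+\ell S\eta-2y). \tag{4.4}
$$
At the surface, $W=(1-6x)(\bar f+\eta)\ge0$ by (3.4). Since $y\ge0$, Eq. (4.4) gives $W\ge0$ on $(r_0,1)$.

When $r_0$ is crossed inwards, $\eta$ rises by 1, $y$ rises by $2x$, and $\bar f$ does not decrease. So $W\ge0$ just inside $r_0$ as well.

Suppose $W<0$ on a maximal subinterval of $(0,r_0)$. There $y$ increases, so $1+\ell S-2y$ decreases. Then $\psi FW$ is concave in the variable $\int\psi\,dF$ and vanishes at both ends, which is a contradiction.

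Hence $W\ge0$, and $y$ is nonincreasing. By superposition, $y$ is nonincreasing for every $\eta\in\mathcal K$.

**Outside the step.** Here $N=r^2ug(W+2y)>0$ and $N'=-4r^4m^2Y<0$, while $r^3u$ increases. Therefore $\mathcal F\eta=e^hN/(r^3u)$ is positive and decreasing.

**Inside the step.** We differentiate (3.8), using $\dot\Theta=\nu(1+\ell S-\Theta)-\dot y$. This gives $r(\mathcal F\eta)'=-me^hE$, with
$$
E=A\Theta+4xy-\nu(1+\ell S)-\ell q(\delta-2x),\qquad A=3-4x+a>0. \tag{4.5}
$$
Both $y$ and $\Theta$ are affine in $\ell$, so $E=E_0+\ell E_1$. We prove that $E_0\ge0$ and $E_1\ge0$.

For $\ell=0$ we have $y\ge2x$ and $\Theta\ge1$. Differentiating once more gives
$$
\frac{\dot E_0+\nu E_0}{x}=2\nu(u-1)+\Theta\big[(u-1)(\nu-1+4x)+3\delta-36x\big]+4y\,(2\nu-4+14x-a). \tag{4.6}
$$
Wherever $E_0\le0$, we have $\nu\ge A\Theta\ge3(1-x)\Theta$. This implies $\Theta<6/5$ and $2\nu-4+14x-a\ge2$. Using $u-1\ge4x$, the right side of (4.6) is then at least
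$$
x\,[16-(4+20x)\Theta]>0 .
$$
Thus $FE_0$ starts from zero and increases wherever it is nonpositive. Hence $E_0\ge0$.

The coefficient of $\ell$ in $y$ is $\lim_{\ell\to\infty}y/\ell$, so it is nonnegative and nonincreasing. The coefficient of $\ell$ in $\Theta$ is therefore at least $\bar S$, and
$$
E_1\ge A\bar S-\nu S-q(\delta-2x)=\delta S+2xq-(3\bar q-\nu q)+x(u-4)\bar S. \tag{4.7}
$$
An integration by parts gives
$$
\frac{3\bar q}{\nu q}=\frac{3}{r^3\sqrt u}\int_0^r r^2\sqrt u\,dr=1+\frac{2}{r^3\sqrt u}\int_0^r\frac{rF}{u}\,dr .
$$
Since $F'/r^2$ decreases, $F(r')\le F(r)[1-\nu(1-r'^3/r^3)/3]$ for $r'\le r$. As $u$ decreases too,
$$
0\le3\bar q-\nu q\le xq\,\nu\,(1-\nu/5). \tag{4.8}
$$
For $u\ge4$, this already makes (4.7) nonnegative. For $u<4$ we also use (4.2) and $\bar S\le S+q\delta/3$, which follows from (4.8). The result is
$$
\frac{E_1}{xq}\ge\frac85\,\sigma(u-2)+\left[\frac45+\frac{\delta^2}{5}-\Big(\frac15+\frac{4-u}{3}\Big)\delta\right]. \tag{4.9}
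$$
There are two cases.

- If $u\ge5/2$, the first term is nonnegative and the bracket is at least $4/5+\delta^2/5-7\delta/10>0$.
- If $u<5/2$, then $X<1/2$, and (4.3) gives $\delta<1/2$. The bracket exceeds $1/5$. The first term can be negative only for $u<2$, where $\sigma\le e^{(u-1)/4}-1\le0.3(u-1)$, so it is at least $-0.12$.

Hence $E_1\ge0$.

The inward jump of $\mathcal F\eta$ at $r_0$ equals $-U(r_0)$, which is bounded uniformly in $r_0$. It follows that $\mathcal F+C$ preserves $\mathcal K$ for large $C$.

**The resolvent.** For $\Lambda>0$ and $\xi\in\mathcal K$, let $\eta=(L_0+\Lambda)^{-1}\xi$, so that $P'=b(\Lambda\eta-\xi)$. On a maximal interval with $P>0$, the function $\Lambda\eta-\xi$ would increase. Then $P$ could not vanish at both ends, so $\eta'\le0$. If $\eta$ were negative near the surface, then $P'<0$ and hence $P>0$ there, which has just been excluded. Thus $\eta\in\mathcal K$.

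For large $\Lambda$, the compact operator
$$
(L+\Lambda)^{-1}=\sum_{j\ge0}\big[(L_0+\Lambda+C)^{-1}(\mathcal F+C)\big]^j(L_0+\Lambda+C)^{-1}
$$
therefore preserves $\mathcal K$. Its spectral radius is positive, by Section 3.2.

The Krein–Rutman theorem [7] applies to a compact operator with positive spectral radius that preserves a closed cone with dense linear span. It states that the spectral radius is an eigenvalue with an eigenvector in the cone.

So the smallest real eigenvalue $\lambda_0$ of $L$ has an eigenfunction $\eta\in\mathcal K$. Every eigenvalue obeys $|\lambda+\Lambda|\ge\lambda_0+\Lambda$, and letting $\Lambda\to\infty$ gives $\operatorname{Re}\lambda\ge\lambda_0$.

**Bounds on $\lambda_0$.** The eigenfunction satisfies $P'=-b(\lambda_0\eta+\mathcal F\eta)$, with $|\mathcal F\eta|\le C(|\eta|+r^{-1/2})$. Integrating from the centre gives first $\eta=O(r^{-1/2})$ and then $\eta'=O(r^{1/2})$. Integrating from the surface shows that $\eta'$ is bounded there too.

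Since $P\le0$ and $P$ vanishes at both ends, $\lambda_0\eta+\mathcal F\eta$ is nonnegative at the centre and nonpositive at the surface. At the centre $\mathcal F\eta=-U\eta$, so $\lambda_0\ge U(0)$.

At the surface, write $\eta$ as the constant $\eta(1)$ plus a superposition of steps with $r_0<1$. The steps contribute positively to $\mathcal F\eta(1)$. This forces $\eta(1)>0$ and $\lambda_0\le-(\mathcal F1)(1)$. We evaluate the last quantity from (3.8), using $\Theta\ge1+\ell\bar S$. Restoring $R$, we obtain
$$
\boxed{\ \frac{4\pi G_{\rm N}}{3}(\rho+p_c)\Big[3\gamma-4-(3\gamma-2)\frac{p_c}{\rho}\Big]\le\lambda_0\le\frac{X\,[\,3\gamma-4-3(\gamma-1)\bar S_R\,]}{R^2(1+6X)^{1/3}}\ } \tag{4.10}
$$
where
$$
\bar S_R=\frac{\int_0^Rp\sqrt{1-4V}\,r^2dr}{\int_0^R(\rho+p)\sqrt{1-4V}\,r^2dr}>0 .
$$
Both bounds reduce to $(3\gamma-4)G_{\rm N}M/R^3$ in the Newtonian limit. The upper bound proves result 1: **every homogeneous star with $\gamma\le4/3$ is unstable.**

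### 4.3 Large central pressure

Suppose $\lambda_0\ge0$, so that $\gamma>4/3$, and let $\eta\in\mathcal K$ be the eigenfunction. Since $y$ is nonincreasing, $\bar f-y\ge(\gamma-1)\overline{S\kappa}\ge0$. Equation (3.2) then shows that $e^{\beta V}p\kappa$ decreases to zero at the surface, so $\kappa>0$ inside the star.

For $v=\gamma S\kappa$, the same equation gives
$$
-v'\ge g\,(4\eta-v/\gamma+\beta\bar v). \tag{4.11}
$$
As $v/\gamma\le\kappa\le3\eta$, the function $v$ is decreasing.

Let $\hat v$ be the volume average of $v$ inside radius $r$. Then $\eta=\hat\kappa/3\ge\hat v/(3\gamma)$. Also $\bar v\ge\hat v$ by Chebyshev's integral inequality, because $v$ and $F'/r^2$ both decrease. The ratio $\tau=v/\hat v\in[0,1]$ therefore obeys
$$
\dot\tau\le3\tau(1-\tau)-a\Big[1-\frac{\tau-1/3}{\gamma}\Big]\le(1-a)\,\varphi(\tau),\qquad \varphi=\min\Big\{1,\frac{5-3\tau}{4}\Big\}.
$$
The second inequality uses $\gamma>4/3$ and $3\tau(1-\tau)\le\varphi$. Dividing by $\varphi$ and integrating from $r$ to the surface gives
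$$
h(r)+\ln r\le\int_0^1\frac{d\tau}{\varphi}=\frac13+\frac43\ln2. \tag{4.12}
$$

If $X\le1$, we already know that $p_c<\rho/3$. Otherwise $u>3$, and (4.2) gives
$$
h(r)\ge h_c-m_cr^2/2,\qquad m_c=K_R\,e^{h_c}/3\le\tfrac54e^{h_c}.
$$
If $m_c\le1$, then $h_c\le1/2$. If $m_c>1$, we take $r=m_c^{-1/2}$ in (4.12) and find
$$
1+p_c/\rho=e^{h_c}\le\tfrac54\,e^{5/3}\,2^{8/3}<43 .
$$
This proves result 2: **a homogeneous star with $p_c\ge42\rho$ is unstable for every $\gamma\ge1$.**

### 4.4 Stability for $X\le1$

A positive $\lambda_0$ does not by itself imply stability, since complex eigenvalues would produce growing oscillations. We exclude them by comparing the gaps of $L_0$ with the size of $\mathcal F$.

**The gaps.** Define $\mu=5b^{-1}\int_0^rb\,dr$. Since $b/r^4$ is nondecreasing, $\mu\le r$ and
$$
\mu'=5-(4+\beta a)\mu/r>0 .
$$
Let $\zeta$ be smooth and real with $\zeta(1)=0$, and put $Q=2\mu\zeta'+5\zeta$. Integration by parts, using $(\mu b)'=5b$, gives for every real $\lambda$
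$$
\int_0^1 bQ\,(L_0-\lambda)\zeta\,dr=\gamma\int_0^1 b\,(2\sigma\mu'+\mu ge^h)\,\zeta'^2dr,\qquad \|Q\|^2=4\|\mu\zeta'\|^2-25\|\zeta\|^2 .
$$
Because $me^h\ge\alpha$, we have $\mu ge^h\ge\alpha\mu^2$. Therefore
$$
\|Q\|\,\|(L_0-\lambda)\zeta\|\ge\frac{\gamma\alpha}{4}\big(\|Q\|^2+25\|\zeta\|^2\big)\ge\frac52\,\gamma\alpha\,\|Q\|\,\|\zeta\|. \tag{4.13}
$$

The eigenfunctions of $L_0$ are smooth on $[0,1]$, since the singular solutions at the two ends have infinite energy. Given two eigenfunctions, choose a nonzero combination $\zeta$ that vanishes at $r=1$, and take $\lambda$ midway between their eigenvalues. Equation (4.13) shows that **any two eigenvalues of $L_0$ differ by at least $5\gamma\alpha$.**

**The perturbation.** We bound the three terms of $\mathcal F$ using (4.3).

First, $m(3-\nu\sigma)$ lies in $[1.9\alpha,\,3.64\alpha]$, and $me^h(1-2x)$ lies in $[0.71\alpha,\,1.62\alpha]$. So $|U-U_0|\le0.87\gamma\alpha$ for a suitable constant $U_0$.

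Second, $u+4S\le u_R+8h_c\le1.63\,u_R$ and $\alpha/u_R\le1/7$. These give
$$
|N_1|\le3.76\,\gamma\alpha\,u_R\int_0^rr^4|\eta|\,dr .
$$
After conjugation by $\sqrt b$, the operator $\eta\mapsto e^hN_1/(r^3u)$ has a kernel bounded by $\frac43(3.76\gamma\alpha)\,r'^2/r$ for $r'<r$. The Hilbert–Schmidt norm of $r'^2/r$ on this triangle is $20^{-1/2}$. This term therefore has norm at most $1.13\gamma\alpha$.

Third, let $\|\eta\|_0^2=\int_0^1r^4|\eta|^2dr$ and $Z=\sup r^{1/2}|z|$, which is finite by Section 3.1. Then
$$
|N_1|\le1.69\,\gamma\alpha\,u_R\,r^{5/2}\|\eta\|_0,\qquad |N_2|\le0.054\,u_RZ\,r^{9/2}.
$$
The terms of (3.5) proportional to $\eta$ add up to at most $3.64\gamma\alpha\,r|\eta|$, and $\int_r^1r|\eta|\,dr\le r^{-1/2}\|\eta\|_0$. Integrating (3.5) from the surface gives
$$
Z\le\Big[3.64+1.69\Big(\frac75+\frac23\Big)\Big]\gamma\alpha\|\eta\|_0+0.054\Big(\frac75+\frac27\Big)Z .
$$
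Hence $Z\le7.9\gamma\alpha\|\eta\|_0$. The operator $\eta\mapsto e^hN_2/(r^3u)$ thus has norm at most
$$
(4/3)^{3/2}(0.054)(7.9)\,8^{-1/2}\,\gamma\alpha<0.24\,\gamma\alpha ,
$$
where one factor $(4/3)^{1/2}$ converts between the two norms.

Adding the three bounds,
$$
\|\mathcal F+U_0\|\le2.24\,\gamma\alpha<\tfrac52\,\gamma\alpha. \tag{4.14}
$$
The spectrum of $L$ therefore lies in disjoint discs centred on the eigenvalues of $L_0+U_0$. Switching on the perturbation continuously shows that each disc contains exactly one eigenvalue, counted with algebraic multiplicity. That eigenvalue is real, because $L$ is a real operator.

By Section 3.2, **a homogeneous star with $X\le1$ is stable if and only if $\lambda_0>0$.** According to (4.10), this holds whenever
$$
\gamma>\frac43+\frac{2p_c}{3(\rho-p_c)}. \tag{4.15}
$$
Since $p_c<\rho/3$, it holds for all $\gamma\ge5/3$, which proves result 3. The range $X\le1$ includes stars with $X\gtrsim0.7$, which lie inside the horizon defined by $2V=-1$ [2].

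## 5 Polytropic stars

Let $p\propto\rho^n$ and $\theta=1-1/n$. The adiabatic index $\gamma$ need not equal $n$. Equation (2.1) gives
$$
\sigma=e^{\theta h}-1,\qquad -\nabla^2h=4\pi G_{\rm N}w+\frac{2h'^2}{u_R+4h}. \tag{5.1}
$$
Homogeneous stars are included as the case $n=\infty$.

As $\sigma_c\to0$, the rescaled equation tends to the Lane–Emden equation of index $k=1/(n-1)$, uniformly in $u_R\ge1$. For $n>6/5$, its regular solution has a simple first zero [10]. The matching argument of Section 4.1 therefore gives equilibria for all small $\sigma_c$. For any such equilibria, with $R=1$, the profile $h/X$ converges in $C^2$ to the Lane–Emden profile.

By (3.6) and (3.7), on the space $L^2(\rho r^4dr)$ we have
$$
\frac1\gamma\,e^{\beta V/2}Le^{-\beta V/2}=\mathcal L+\Big(3-\frac4\gamma\Big)m+\mathcal R,\qquad \mathcal L\eta=-\frac{(pr^4\eta')'}{\rho r^4}. \tag{5.2}
$$
The operator $\mathcal R$ and its derivative with respect to $1/\gamma$ have norm $O(X^2)$, uniformly in $\gamma\ge1$. The function $m$ is bounded above and below by positive multiples of $X$.

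The gaps of the self-adjoint operator $\mathcal L+(3-4/\gamma)m$ are bounded below by a positive multiple of $X$, uniformly in $\gamma$. For the high eigenvalues this follows from (3.9) with $\beta=0$, after dividing by $X$. The finitely many remaining eigenvalues, divided by $X$, converge by the min–max principle to the Newtonian ones. These are simple and continuous in $1/\gamma\in[0,1]$.

The disc argument of Section 4.4 now shows that, for small $X$, the spectrum of $L$ is real and simple. Stability is again equivalent to the positivity of the lowest eigenvalue $\lambda_0$.

The ground state of $\mathcal L$ is constant and has eigenvalue zero. By (5.2), $\lambda_0$ therefore has the sign of $3\gamma-4$, except possibly in a window $3\gamma-4=O(X)$. Inside this window, the spectral projection differs by $O(X)$ from the projection onto constants, so
$$
\frac{d(\lambda_0/\gamma)}{d(1/\gamma)}=-4\,\frac{\int\rho r^4m\,dr}{\int\rho r^4dr}+O(X^2)<0 .
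$$
Thus $\lambda_0$ has exactly one zero $\gamma_c$.

To locate it, note that $\|\mathcal F\|=O(X^2)$ in the window. First-order perturbation theory about $L_0$ gives
$$
\lambda_0=-\frac{\int b\,(\mathcal F1)\,dr}{\int b\,dr}+O(X^3).
$$
Equation (3.8) gives $y=2h+{\rm const}+O(X^2)$, and hence
$$
-\mathcal F1=m\,\big[3\gamma-4-\sigma-\bar\sigma-2(\bar h-h)\big]+O(X^3).
$$
With $\sigma=\theta h+O(X^2)$, we arrive at result 4. **For each $n>6/5$ and sufficiently small $p_c/\rho_c$, the star is stable if and only if $\gamma>\gamma_c$, where**
$$
\boxed{\ \gamma_c=\frac43+C_nX+o(X),\qquad C_n=\frac{\int\rho gr^3\,[\theta(h+\bar h)+2(\bar h-h)]\,dr}{3X\int\rho gr^3\,dr}\ } \tag{5.3}
$$
The coefficient is evaluated on the Lane–Emden solution, for which $\bar h$ is the mass average of $h$ inside radius $r$. Since $h$ is positive and decreasing, $C_n>0$.

For uniform density, $h=X(1-r^2)/2$ and $\bar h=X(1/2-3r^2/10)$. For $n=2$, $h=X\sin(\pi r)/(\pi r)$. These give
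$$
C_\infty=\frac5{21},\qquad C_2=\frac59-\frac{2}{3\pi}\int_0^\pi\frac{\sin^3s}{s}\,ds\simeq0.35. \tag{5.4}
$$
In general relativity, the corresponding coefficient for a homogeneous star is $19/21$ [6].

## 6 Conclusions

Including the response of the potential changes the conclusions of Ref. [5]. Homogeneous bootstrapped Newtonian stars are never stable for $\gamma\le4/3$, and no adiabatic index stabilises them once $p_c\ge42\rho$. Neither statement restricts the compactness.

Stable stars nevertheless exist for every $X\le1$, including objects inside their horizon, and their stability holds against all radial perturbations. For weakly bound polytropes, the threshold lies slightly above the Newtonian value $4/3$. For uniform density, the shift is $5/19$ of the one in general relativity.

Several questions remain open. The constant 42 is not claimed to be optimal. For homogeneous stars with $X>1$ and $\lambda_0>0$, we have not excluded complex eigenvalues. At finite compactness, (4.10) confines any change of sign of $\lambda_0$ but does not show that there is only one. The polytropic result is limited to small compactness, with no explicit range. Finally, the analysis is linear and radial, and it assumes that the potential adjusts instantaneously.
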